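# AN OPTIMAL REMAINDER FOR EVERY HARDY INEQUALITY

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that every Hardy inequality in $\mathbb{R}^n$, whatever its weight, admits remainder terms on sets of finite volume. We find the best remainder norm and the best constants that depend only on the volume. In $\mathbb{R}^3$, for instance, a Hardy weight can remove at most three quarters of the Faber-Krahn constant. We also extend Talenti's comparison theorem to arbitrary Hardy weights, and determine when a Hardy-Lieb-Thirring inequality holds uniformly in the weight.

# Contents

1. Introduction
2. Notation and auxiliary results
3. Sharp estimates for Green potentials
4. The remainder terms
5. The comparison theorem
6. The Hardy-Lieb-Thirring inequality for $n=3$
7. Optimality

# 1 Introduction

Let $n\ge3$. A nonnegative function $V\in L^1_{loc}(\mathbb{R}^n)$ is called a *Hardy weight* if for all $u\in C_c^\infty(\mathbb{R}^n)$

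$$I_V[u]:=\int_{\mathbb{R}^n}|\nabla u|^2dx-\int_{\mathbb{R}^n}Vu^2dx\ \ge\ 0. \tag{1.1}$$

The classical example is $V=(n-2)^2/(4|x|^2)$. The class is much larger: it contains weights with many poles, and weights that are singular along sets of positive dimension. See [Mz] for its description in terms of capacities.

Throughout, $\Omega\subset\mathbb{R}^n$ is an open set of finite volume and $B_R$ is the ball of the same volume centered at the origin. For the classical weight, Brezis and Vázquez [BV] proved that

$$I_V[u]\ \ge\ \frac{j_{0,1}^2}{R^2}\int_\Omega u^2dx,\qquad u\in C_c^\infty(\Omega), \tag{1.2}$$

where $j_{0,1}$ is the first zero of the Bessel function $J_0$. Further remainders for this weight were found in [VZ], [FT], [GM], [CF] and [AVV], several of them with best constants.

The sharp Sobolev inequality has a parallel history. Brezis and Nirenberg [BN] showed that one can add a multiple of $\|u\|_q^2$ to it exactly when $q<n/(n-2)$. For $n=3$ and $q=2$ they obtained the constant $\pi^2/(4R^2)$. Brezis and Lieb [BL] reached the endpoint remainders $[u]_{n/(n-2)}^2$ and $[\nabla u]_{n/(n-1)}^2$, where

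$$[g]_p:=\sup_{0<|A|<\infty}|A|^{1/p-1}\int_A|g|\,dx.$$

A version of the first of these with a constant depending only on $|\Omega|$ is proved in [CFW].

The sharp volume constants in these works come from Schwarz symmetrization. This method is not available for a general weight, because the rearrangement of a Hardy weight need not be a Hardy weight. It fails already for the two-pole weight of [CZ],

$$V(x)=\frac{(n-2)^2}{4}\,\frac{|a-b|^2}{|x-a|^2|x-b|^2}.$$

General weights are studied in [C] and [DFP] by means of positive supersolutions, and the resulting improvements depend on the supersolution. The argument of [BL], which uses the capacitary potential of $\Omega$, can be adapted to a general weight. It then produces the capacity of $\Omega$, which is not bounded in terms of the volume.

This leaves the following problem. *Which remainders can be added to (1.1) for all Hardy weights and all sets of given volume, and with which constants?* We know of no earlier answer. Ours is the main result of the paper. Let $\omega_n=|B_1|$, and for $1\le q<n/(n-2)$ set

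$$\Lambda_q:=\inf\Big\{\int_0^1\theta'^2dt\ :\ \theta\in H^1(0,1),\ \theta(1)=0,\ \int_0^1t^{\frac{2}{n-2}-q}|\theta|^qdt=1\Big\}.$$

This number is positive, since the power of $t$ is integrable.

**Theorem A** *Let $V$ be any Hardy weight in $\mathbb{R}^n$, $n\ge3$, and let $\Omega$ be an open set with $|\Omega|=|B_R|$. For all $u\in C_c^\infty(\Omega)$ and all $1\le q<n/(n-2)$,*

$$I_V[u]\ \ge\ \frac{4(n-2)}{n}\,\omega_n^{4/n-1}R^{2-n}\,[u]_{n/(n-2)}^2, \tag{1.3}$$

$$I_V[u]\ \ge\ (n-2)^2\Big(\frac{n\omega_n}{n-2}\Big)^{1-2/q}\Lambda_q\,R^{n-2-2n/q}\,\|u\|_q^2, \tag{1.4}$$

$$I_V[u]\ \ge\ \frac{1}{(n-1)^2|\Omega|}\,\|\nabla u\|_1^2, \tag{1.5}$$

$$I_V[u]\ \ge\ \frac{1}{n(n-1)|\Omega|^{1-2/n}}\,[\nabla u]_{n/(n-1)}^2. \tag{1.6}$$

*The constants in (1.3), (1.4) and (1.5) are the largest ones valid for all $V$ and $\Omega$. The weak norms in (1.3) and (1.6) cannot be replaced by the Lebesgue norms with the same exponents, with any positive constant.*

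We do not claim that the constant in (1.6) is sharp, but it is within a factor $n/(n-1)$ of the best one.

For $n=3$ we have $\Lambda_2=\pi^2/4$. Hence every Hardy weight in $\mathbb{R}^3$ satisfies the analogue of (1.2),

$$\int_\Omega|\nabla u|^2dx-\int_\Omega Vu^2dx\ \ge\ \frac{\pi^2}{4R^2}\int_\Omega u^2dx. \tag{1.7}$$

For $n\ge4$ there is no $L^2$ remainder that is uniform in $V$. Theorem A also applies to measures and to all weighted Sobolev inequalities; see Remark 4.2.

The same method gives a comparison theorem for the Dirichlet problem $-\Delta u-Vu=f$. In the usual extensions of Talenti's theorem [T], the potential is replaced by its rearrangement; see [ALT]. Here one radial function serves for all Hardy weights. Let $G$ be the Dirichlet Green operator of $-\Delta$ in $\Omega$, and let $f^*$ be the symmetric decreasing rearrangement of $f$.

**Theorem B** *Let $V$ and $\Omega$ be as in Theorem A and let $0\le f\in L^\infty(\Omega)$. Let $u=\sum_{j\ge0}(GV)^jGf$ be the minimal nonnegative solution of $u=G(Vu+f)$. Let $z\in H_0^1(B_R)$ solve $-\Delta z=f^*$, and set*

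$$\bar u(x):=z(x)+z(0)\big((R/|x|)^{n-2}-1\big).$$

*Then for $0<r\le R$ and every measurable $A\subset\Omega$ with $|A|\le|B_r|$,*

$$\int_Au\,dx\ \le\ \int_{B_r}\bar u\,dx. \tag{1.8}$$

*For each $f^*$ and $r$, the right-hand side is the smallest bound valid for all $V$, $\Omega$, $f$ and $A$.*

Our third result concerns eigenvalue sums. For the classical weight, Ekholm and Frank [EF] proved that the Lieb-Thirring inequalities remain true for $-\Delta-V$ with every exponent $\gamma>0$; see also [FLS] and [DFLNN]. We find the exact range for the class of all weights. Denote by $E_j$ the negative min-max values of the form $I_V[u]-\int Wu^2dx$ on $C_c^\infty(\mathbb{R}^n)$.

**Theorem C** *Let $n\ge3$ and $\gamma>0$. There exists a constant $L$ such that*

$$\sum_j|E_j|^\gamma\ \le\ L\int_{\mathbb{R}^n}W^{\gamma+n/2}dx \tag{1.9}$$

*for all Hardy weights $V$ and all $0\le W\in L^{\gamma+n/2}(\mathbb{R}^n)$, if and only if $n=3$ and $\gamma>3/2$.*

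To prove Theorems A and B we compare $|u|$ with the Green potential of $\mu=V|u|$. Talenti's theorem estimates this potential by the mass of $\mu$, but the Hardy difference bounds that mass only through the capacity of $\Omega$. It does bound directly the energy of the difference between the Newtonian and the Green potential of $\mu$. The main step is therefore a sharp estimate in which this energy replaces the mass. Let

$$\Gamma(x)=c_n|x|^{2-n},\qquad c_n=\frac1{n(n-2)\omega_n}.$$

**Theorem D** *Let $\Omega$ be a bounded open set with smooth boundary and $|\Omega|\le|B_R|$. Let $0\le\mu\in C_c^\infty(\Omega)$, $\mu\not\equiv0$. Extend $U:=G\mu$ by zero, and set*

$$k:=\Gamma*\mu-U,\qquad J:=\int_{\mathbb{R}^n}|\nabla k|^2dx.$$

*Then for all $s>0$,*

$$|\{U>sk\}|\ \le\ (1+s)^{-n/(n-2)}|\Omega|. \tag{1.10}$$

*Moreover, for $0<r\le R$ and every measurable $A\subset\Omega$ with $|A|\le|B_r|$,*

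$$\int_AU\,dx\ \le\ \big(c_nR^{2-n}J\big)^{1/2}\int_{B_r}\big((R/|x|)^{n-2}-1\big)dx. \tag{1.11}$$

Both estimates become equalities for a point mass at the center of $B_R$. We obtain (1.10) from an isoperimetric inequality for the Coulomb energy of a surface. To pass to (1.11) we make a ground state substitution with the harmonic function $k$, and symmetrize $k\Phi(U/k)$ for a suitable concave $\Phi$. The weight $V$ is never rearranged.

Bounding a deficit from below by the distance to a family of functions, and then bounding that distance by a weak norm, is the scheme of [BE] and [CFW]. There the family consists of the Sobolev optimizers, while here it is the cone of all Newtonian potentials.

Section 2 contains three lemmas, and Theorem D is proved in §3. The inequalities of Theorems A, B and C are proved in §4, §5 and §6 respectively. All statements on optimality are proved in §7.

# 2 Notation and auxiliary results

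All functions are real valued. The class of Hardy weights is invariant under translations and under the dilations $V\mapsto\ell^2V(\ell\,\cdot)$. We may therefore take $R=1$, and we do so from now on. Set

$$v_0(x):=|x|^{2-n}-1,\qquad x\in B_1.$$

For $s>0$ and locally absolutely continuous $\zeta$, polar coordinates give

$$|\{v_0>s\}|=\omega_n(1+s)^{-n/(n-2)},\qquad \int_{B_1}|\nabla\zeta(v_0)|^2dx=\frac1{c_n}\int_0^\infty\zeta'^2ds. \tag{2.1}$$

We write $\dot H^1$ for the completion of $C_c^\infty(\mathbb{R}^n)$ in the norm $\|\nabla u\|_2$. By Fatou's lemma, (1.1) holds for all $u\in\dot H^1$.

We use three classical facts on rearrangements; see [LL] and [T].

- *Hardy-Littlewood:* $\int g_1\cdots g_m\,dx\le\int g_1^*\cdots g_m^*\,dx$ for nonnegative functions $g_i$.
- *Pólya-Szegő:* if $|\Omega|\le\omega_n$ and $\phi\in H_0^1(\Omega)$, then $|\phi|^*\in H_0^1(B_1)$ and $\|\nabla|\phi|^*\|_2\le\|\nabla\phi\|_2$.
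- *Talenti:* if $|\Omega|\le\omega_n$ and $0\le f\in L^\infty(\Omega)$, then $(Gf)^*\le z$, where $z\in H_0^1(B_1)$ solves $-\Delta z=f^*$.

Let $\Omega$ be bounded and smooth, and let $0\le\mu\in L^2(\Omega)$. We always write

$$h=\Gamma*\mu,\qquad U=G\mu,\qquad k=h-U,\qquad J=\|\nabla k\|_2^2.$$

The function $k$ is harmonic in $\Omega$, so it is orthogonal to $H_0^1(\Omega)$ in $\dot H^1$. Consequently

$$\|\nabla h\|_2^2=\|\nabla U\|_2^2+J,\qquad \int_\Omega k\mu\,dx=\int_{\mathbb{R}^n}\nabla k\cdot\nabla h\,dx=J. \tag{2.2}$$

The first lemma shows how the Hardy inequality controls $J$. The same completion of a square is used for the Sobolev inequality in [DJ].

**Lemma 2.1.** *Let $\Omega$ be bounded and smooth, let $V$ be a bounded Hardy weight, and let $0\le u\in H_0^1(\Omega)$. With $\mu=Vu$ we have*

$$\|\nabla(u-U)\|_2^2+J\ \le\ I_V[u]. \tag{2.3}$$

**Proof.** By the Cauchy-Schwarz inequality and (1.1) applied to $h$,

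$$\|\nabla h\|_2^2=\int Vuh\,dx\le\Big(\int Vu^2dx\Big)^{1/2}\|\nabla h\|_2.$$

Thus $\|\nabla h\|_2^2\le\int Vu^2dx$, and

$$\|\nabla(u-h)\|_2^2=\|\nabla u\|_2^2-2\int Vu^2dx+\|\nabla h\|_2^2\le I_V[u].$$

Finally $u-h=(u-U)-k$, and the two terms are orthogonal. ∎

The second lemma is an isoperimetric inequality of the type considered by Banchoff and Pohl [BP]. We prove it with the reflection field that Hélein [H] used to calibrate the planar isoperimetric inequality.

**Lemma 2.2.** *For every bounded open set $E$ with smooth boundary,*

$$\int_{\partial E}\int_{\partial E}\Gamma(x-y)\,dS_x\,dS_y\ \ge\ \frac n{n-2}|E|. \tag{2.4}$$

**Proof.** Fix $y\in\partial E$, with exterior unit normal $\nu_y$. For $x\ne y$ put $e=(x-y)/|x-y|$ and

$$X(x)=|x-y|^{2-n}\big(\nu_y-2(\nu_y\cdot e)e\big).$$

Direct computation gives

$$|X(x)|=|x-y|^{2-n},\qquad \operatorname{div}X(x)=n\,\frac{\nu_y\cdot(y-x)}{|y-x|^n}.$$

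Apply the divergence theorem in $E\setminus B_\varepsilon(y)$. The contribution of $\partial B_\varepsilon(y)$ is $O(\varepsilon)$, so

$$\int_{\partial E}|x-y|^{2-n}dS_x\ \ge\ n\int_E\frac{\nu_y\cdot(y-x)}{|y-x|^n}dx.$$

For each $x\in E$, the integral of the last integrand over $y\in\partial E$ equals $n\omega_n$ by Gauss' formula. Integrating in $y$ and multiplying by $c_n$, we get (2.4). ∎

The third lemma supplies the concave function $\Phi$.

**Lemma 2.3.** *Let $a\ge0$ be a bounded function on $(0,\infty)$ that vanishes near $0$ and satisfies*

$$0<M:=\int_0^\infty a\,ds,\qquad \int_0^\infty a(s)\log(2+s)\,ds<\infty.$$

*There is a concave, nondecreasing, Lipschitz function $\Phi\in C^1[0,\infty)$, positive on $(0,\infty)$, such that*

$$\Phi(0)=0,\qquad \Phi'(s)=\int_s^\infty\frac{a}{\Phi}\,d\tau,\qquad \int_0^\infty\Phi'^2ds=M. \tag{2.5}$$

**Proof.** We maximize

$$\mathcal F(\Phi)=\int_0^\infty a\log\Phi\,ds-\frac12\int_0^\infty\Phi'^2ds$$

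over nonnegative $\Phi$ with $\Phi(0)=0$ and $\Phi'\in L^2(0,\infty)$. The value at $\min\{s,1\}$ is finite. Since $\Phi(s)\le\sqrt s\,\|\Phi'\|_2$, we have

$$\mathcal F(\Phi)\le C+M\log\|\Phi'\|_2-\tfrac12\|\Phi'\|_2^2.$$

Hence the derivatives of a maximizing sequence are bounded in $L^2$.

Replacing $\Phi'$ by the decreasing rearrangement of $|\Phi'|$ does not decrease $\mathcal F$. We may thus assume that the members of the sequence are concave and nondecreasing. A subsequence converges pointwise, with derivatives converging weakly in $L^2$. By Fatou's lemma and weak lower semicontinuity of the norm, the limit $\Phi$ is a maximizer. It is concave, nondecreasing and not identically zero, so it is positive on $(0,\infty)$.

Compactly supported variations give $-\Phi''=a/\Phi$, and the right-hand side is bounded and integrable. Since $\Phi'$ is monotone and square integrable, it tends to $0$ at infinity. This proves the formula for $\Phi'$ and the stated regularity. Differentiating $\mathcal F(\lambda\Phi)$ at $\lambda=1$ gives the last identity in (2.5). ∎

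# 3 Sharp estimates for Green potentials

Here we prove Theorem D and a companion estimate for the gradient. Let $\Omega$ and $\mu$ be as in that theorem, with $|\Omega|\le\omega_n$. The harmonic function $k$ equals $h>0$ on $\partial\Omega$, so it is positive on $\overline\Omega$. Thus

$$v:=U/k$$

is smooth and nonnegative on $\overline\Omega$, and vanishes on $\partial\Omega$.

**Proof of (1.10).** Let $s\in(0,\max v)$ be a regular value of $v$. Then $E=\{v>s\}$ is compactly contained in $\Omega$ and has smooth boundary $\Sigma=\{v=s\}$.

The function $U-sk$ is positive in $E$, vanishes on $\Sigma$, and satisfies $-\Delta(U-sk)=\mu$. Its inward normal derivative on $\Sigma$ is $\sigma:=k|\nabla v|>0$. Hence

$$(U-sk)\mathbf 1_E=\Gamma*(\mu\mathbf 1_E)-\int_\Sigma\Gamma(\cdot-y)\sigma(y)\,dS_y\quad\text{in }\mathbb{R}^n.$$

All three terms are continuous. Evaluating at $x\in\Sigma$ and using $\mu\ge0$, we obtain

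$$\int_\Sigma\Gamma(x-y)\sigma(y)\,dS_y=\Gamma*(\mu\mathbf 1_E)(x)\le h(x)=(1+s)k(x).$$

Divide by $\sigma(x)$ and integrate over $\Sigma$. By the symmetry of $\Gamma$ and Lemma 2.2,

$$
\begin{aligned}
(1+s)\int_\Sigma\frac{dS}{|\nabla v|}
&\ge\int_\Sigma\int_\Sigma\Gamma(x-y)\,\frac12\Big(\frac{\sigma(y)}{\sigma(x)}+\frac{\sigma(x)}{\sigma(y)}\Big)dS_x\,dS_y\\
&\ge\int_\Sigma\int_\Sigma\Gamma(x-y)\,dS_x\,dS_y\ \ge\ \frac n{n-2}|E|.
\end{aligned}
$$

Let $m(s)=|\{v>s\}|$. At regular values we have $-m'(s)=\int_\Sigma|\nabla v|^{-1}dS$. By Sard's theorem,

$$(\log m)'(s)\le-\frac n{(n-2)(1+s)}\qquad\text{for a.e. }s\in(0,\max v).$$

Since $\log m$ is nonincreasing, its increment over an interval is at most the integral of its derivative. As $m(0+)\le|\Omega|$, this proves (1.10). ∎

In view of (2.1), inequality (1.10) gives

$$v^*\le v_0\quad\text{in }B_1. \tag{3.1}$$

Next comes the ground state substitution.

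**Lemma 3.1.** *Let $\Phi$ be Lipschitz and piecewise $C^1$ on $[0,\infty)$, with $\Phi(0)=0$. Then $k\Phi(v)\in H_0^1(\Omega)$ and*

$$\int_\Omega|\nabla(k\Phi(v))|^2dx\ \le\ J\int_0^\infty\Phi'^2ds. \tag{3.2}$$

**Proof.** The function $\xi=\Phi(v)$ is Lipschitz and vanishes on $\partial\Omega$. We have

$$|\nabla(k\xi)|^2=k^2|\nabla\xi|^2+\nabla k\cdot\nabla(k\xi^2),$$

and the last term has integral zero because $k$ is harmonic. Also

$$-\operatorname{div}(k^2\nabla v)=-k\Delta U+U\Delta k=k\mu.$$

Test this equation with $\Psi(v)$, where $\Psi(s)=\int_0^s\Phi'^2d\tau$. We find

$$\int_\Omega|\nabla(k\xi)|^2dx=\int_\Omega k^2\Phi'(v)^2|\nabla v|^2dx=\int_\Omega k\mu\,\Psi(v)\,dx.$$

Now (3.2) follows from (2.2). ∎

**Proof of (1.11).** By continuity it suffices to consider $r<1$. Put $s_r=r^{2-n}-1>0$ and

$$a(s)=\frac{n\omega_n}{n-2}\,s\,(1+s)^{-(2n-2)/(n-2)}\,\mathbf 1_{\{s>s_r\}}.$$

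By (2.1), for every measurable $g\ge0$,

$$\int_{B_r}v_0\,g(v_0)\,dx=\int_0^\infty a\,g\,ds. \tag{3.3}$$

The function $a$ satisfies the hypotheses of Lemma 2.3, with $M=\int_{B_r}v_0\,dx$. Let $\Phi$ be given by that lemma, and set

$$\phi=k\Phi(v),\qquad \chi(s)=s/\Phi(s),\qquad \chi(0)=1/\Phi'(0).$$

Then $U=\chi(v)\phi$, and $\chi$ is nondecreasing because $\Phi$ is concave. The Hardy-Littlewood inequality and (3.1) give

$$\int_AU\,dx\le\int_{B_r}\chi(v_0)\,\phi^*\,dx. \tag{3.4}$$

Write $\phi^*=\zeta(v_0)$, with $\zeta$ nondecreasing and $\zeta(0)=0$. By (2.1), the Pólya-Szegő inequality, (3.2) and (2.5),

$$\int_0^\infty\zeta'^2ds=c_n\|\nabla\phi^*\|_2^2\le c_nJM.$$

Using (3.3), then Tonelli's theorem and (2.5), we obtain

$$\int_{B_r}\chi(v_0)\phi^*dx=\int_0^\infty\frac a\Phi\,\zeta\,ds=\int_0^\infty\Phi'\zeta'ds\le M^{1/2}(c_nJM)^{1/2}=(c_nJ)^{1/2}M.$$

Together with (3.4), this is (1.11). The proof of Theorem D is complete. ∎

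**Proposition 3.2.** *Let $\Omega$ be bounded and smooth with $|\Omega|\le\omega_n$, and let $0\le\mu\in L^2(\Omega)$. For every $0\le f\in L^\infty(\Omega)$,*

$$\int_\Omega fU\,dx\le(c_nJ)^{1/2}\int_{B_1}f^*v_0\,dx. \tag{3.5}$$

*For $0<r\le1$ and every measurable $A\subset\Omega$ with $|A|\le|B_r|$,*

$$\Big(\int_A|\nabla U|\,dx\Big)^2\le n\omega_nr^2\,(n-1-r^{n-2})\,J. \tag{3.6}$$

**Proof.** The maps $\mu\mapsto U$ and $\mu\mapsto k$ are continuous from $L^2(\Omega)$ to $\dot H^1$. We may therefore assume that $\mu$ is as in Theorem D. Applying (1.11) to the sets $\{f>\tau\}$ and integrating in $\tau$ gives (3.5).

For (3.6), apply Lemma 3.1 with $\Phi=\min\{\cdot,s\}$. Since $k\Phi(v)=U$ on $\{v<s\}$,

$$\int_{\{v<s\}}|\nabla U|^2dx\le sJ.$$

By the layer cake formula, every continuous nonincreasing $\psi>0$ then satisfies

$$\int_\Omega\psi(v)|\nabla U|^2dx\le J\int_0^\infty\psi\,ds.$$

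Choose $\psi(s)=(1+\max\{s,s_r\})^{-(n-1)/(n-2)}$, where $s_r=r^{2-n}-1$. Then

$$\int_0^\infty\psi\,ds=s_rr^{n-1}+(n-2)r=r(n-1-r^{n-2}).$$

Since $1/\psi$ is nondecreasing, (3.1) yields

$$\int_A\frac{dx}{\psi(v)}\le\int_{B_r}\frac{dx}{\psi(v_0)}=\int_{B_r}|x|^{1-n}dx=n\omega_nr.$$

The Cauchy-Schwarz inequality now gives (3.6). ∎

# 4 The remainder terms

In this section we prove (1.3)-(1.6). For $0\le f\in L^\infty(\Omega)$, let $z\in H_0^1(B_1)$ solve $-\Delta z=f^*$, and define

$$K(f):=\int_{B_1}f^*z\,dx+c_n\Big(\int_{B_1}f^*v_0\,dx\Big)^2.$$

**Proposition 4.1.** *Let $V$ be a Hardy weight, $|\Omega|=\omega_n$ and $u\in C_c^\infty(\Omega)$. For $f$ as above, $0<r\le1$, and measurable $A\subset\Omega$ with $|A|\le|B_r|$,*

$$\Big(\int_\Omega f|u|\,dx\Big)^2\le K(f)\,I_V[u], \tag{4.1}$$

$$\Big(\int_A|\nabla u|\,dx\Big)^2\le(n-1)\,\omega_nr^2\,(n-r^{n-2})\,I_V[u]. \tag{4.2}$$

**Proof.** Replacing $V$ by $\min\{V,j\}$ and letting $j\to\infty$, we may assume that $V$ is bounded. We work in a bounded smooth open subset of $\Omega$ that contains the support of $u$. Restricting $f$ to this subset can only decrease $f^*$.

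Let $\mu=V|u|$ and $w=|u|-U$. By Lemma 2.1,

$$\|\nabla w\|_2^2+J\le I_V[u]. \tag{4.3}$$

The Hardy-Littlewood and Pólya-Szegő inequalities give

$$\int f|w|\,dx\le\int_{B_1}f^*|w|^*dx=\int_{B_1}\nabla z\cdot\nabla|w|^*dx\le\Big(\int_{B_1}f^*z\,dx\Big)^{1/2}\|\nabla w\|_2.$$

Add (3.5) to this estimate. The Cauchy-Schwarz inequality in $\mathbb{R}^2$ and (4.3) then give (4.1).

Similarly, $\int_A|\nabla w|\,dx\le(\omega_nr^n)^{1/2}\|\nabla w\|_2$. Combining this with (3.6) and (4.3), we find

$$\Big(\int_A|\nabla u|\,dx\Big)^2\le\omega_nr^2\big[r^{n-2}+n(n-1-r^{n-2})\big]I_V[u],$$

which is (4.2). ∎

The quantity $K(f)$ becomes simple in the variable $t=|x|^{n-2}$. Define

$$F(t):=\frac{n\omega_n}{n-2}\,t^{\frac2{n-2}-1}f^*(x),\qquad u_\theta(x):=|x|^{2-n}\theta(|x|^{n-2}).$$

Then

$$\int_{B_1}f^*u_\theta\,dx=\int_0^1F\theta\,dt,\qquad \|u_\theta\|_q^q=\frac{n\omega_n}{n-2}\int_0^1t^{\frac2{n-2}-q}|\theta|^qdt. \tag{4.4}$$

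On radial functions, the Green operator of $B_1$ has kernel $c_n(1/\max\{t,t'\}-1)$. Moreover,

$$tt'\Big[\frac1{\max\{t,t'\}}-1+\Big(\frac1t-1\Big)\Big(\frac1{t'}-1\Big)\Big]=1-\max\{t,t'\}.$$

It follows that

$$K(f)=c_n\int_0^1\Big(\int_0^tF\,d\tau\Big)^2dt=c_n\sup_{\theta(1)=0}\frac{\big(\int_0^1F\theta\,dt\big)^2}{\int_0^1\theta'^2dt}. \tag{4.5}$$

**Proof of (1.3)-(1.6).** Let $f=\mathbf 1_A$, where $A\subset\Omega$ and $|A|=|B_r|$. Then

$$\int_0^tF\,d\tau\le\int_{B_r}|x|^{2-n}dx=\frac{n\omega_nr^2}2.$$

Hence, by (4.5),

$$K(f)\le\frac{n\omega_nr^4}{4(n-2)}=\frac{n\,\omega_n^{1-4/n}}{4(n-2)}\,|A|^{4/n}.$$

Inserting this in (4.1) gives (1.3).

Next let $f\ge0$ be bounded with $\|f\|_{q'}=1$. By (4.4), (4.5), Hölder's inequality and the definition of $\Lambda_q$,

$$K(f)\le c_n\Big(\frac{n\omega_n}{n-2}\Big)^{2/q}\Lambda_q^{-1}.$$

Taking the supremum over $f$ in (4.1) gives (1.4).

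Inequality (1.5) is (4.2) with $A=\Omega$ and $r=1$. Finally, (1.6) follows from (4.2) since $n-r^{n-2}\le n$. ∎

**Remark 4.2.** Theorem A remains true when $V$ is a nonnegative Radon measure satisfying (1.1). Indeed, its mollifications are Hardy weights, and one can pass to the limit for each fixed $u$.

Suppose now that $p\ge2$ and that a measure $\nu$ satisfies $\|\varphi\|_{L^p(\nu)}\le\|\nabla\varphi\|_2$ for all $\varphi\in C_c^\infty(\mathbb{R}^n)$. For fixed $u$ with $\|u\|_{L^p(\nu)}\neq0$, Hölder's inequality shows that the measure $\|u\|_{L^p(\nu)}^{2-p}|u|^{p-2}\nu$ satisfies (1.1). Thus (1.3)-(1.6) hold with

$$\|\nabla u\|_2^2-\|u\|_{L^p(\nu)}^2$$

in place of $I_V[u]$. This covers Sobolev, Hardy-Sobolev and trace inequalities with their best constants. Neither those constants nor the extremal functions need to be known.

# 5 The comparison theorem

**Proof of (1.8).** Each term $(GV)^jGf$ increases with $V$ and with $\Omega$. By monotone convergence we may assume that $\Omega$ is bounded and smooth with $|\Omega|\le\omega_n$, that $V$ is bounded, and that $V/\lambda$ is a Hardy weight for some $\lambda<1$.

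The operator $GV$ then has norm at most $\lambda$ on $H_0^1(\Omega)$. So the series for $u$ converges in that space, and $-\Delta u-Vu=f$ weakly.

Take $\mu=Vu$, so that $u=Gf+U$. We have

$$I_V[u]=\int_\Omega fu\,dx,\qquad \|\nabla(u-U)\|_2^2=\int_\Omega f\,Gf\,dx.$$

Lemma 2.1 and (3.5) therefore give

$$J\le\int_\Omega fU\,dx\le(c_nJ)^{1/2}\int_{B_1}f^*v_0\,dx.$$

Since $z(0)=c_n\int_{B_1}f^*v_0\,dx$, this says that $(c_nJ)^{1/2}\le z(0)$. A second use of (3.5), now with $\mathbf 1_A$ in place of $f$, yields

$$\int_AU\,dx\le z(0)\int_{B_r}v_0\,dx.$$

By Talenti's theorem, $\int_AGf\,dx\le\int_{B_r}z\,dx$. Adding the two estimates proves (1.8). ∎

# 6 The Hardy-Lieb-Thirring inequality for $n=3$

We first count eigenvalues in a ball, using the Birman-Schwinger principle. The test function that gives (6.1) below is modeled on the one in [BL].

**Lemma 6.1.** *Let $n=3$ and $p>3$. Let $V$ be bounded, with $V/\lambda$ a Hardy weight for some $\lambda<1$. Let $B$ be a ball of radius $\ell$ and let $0\le W\in L^\infty(B)$. Every subspace of $H_0^1(B)$ on which $I_V[u]-\int Wu^2dx$ is negative definite has dimension at most*

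$$C_p\,\ell^{2p-3}\int_BW^pdx,$$

*where $C_p$ depends only on $p$.*

**Proof.** By scaling we take $B=B_1$. Let $G_V$ be the Dirichlet Green operator of $-\Delta-V$ in $B$. Its Neumann series shows that

$$G_V=G+GTG,\qquad T:=V+VG_VV.$$

The operator $T$ is positive semidefinite, and $VG_VV$ has a symmetric nonnegative kernel. The inequality $2g(x)g(y)\le g(x)^2+g(y)^2$ thus gives

$$\langle g,Tg\rangle\le\int_Bg^2\,T1\,dx.$$

Let $\eta=G_VV\in H_0^1(B)$ and $\varphi=1+\eta$. Then $T1=V\varphi=-\Delta\eta$. Extend $\varphi$ by $1/|x|$ outside $B$ and apply (1.1):

$$\int_BV\varphi^2dx\le\int_B|\nabla\eta|^2dx+4\pi=\int_BV\varphi\eta\,dx+4\pi.$$

Since $\varphi-\eta=1$ in $B$, we conclude that

$$\int_BT1\,dx\le4\pi. \tag{6.1}$$

As $p>3$, Hölder's inequality gives

$$S:=\sup_y\int_BW(x)\Gamma(x-y)^2dx\le C\|W\|_p.$$

Write $G_x=G(x,\cdot)$, so that $0\le G_x\le\Gamma(x-\cdot)$. By (6.1),

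$$\operatorname{Tr}\big(W^{1/2}GTGW^{1/2}\big)=\int_BW(x)\langle G_x,TG_x\rangle\,dx\le4\pi S.$$

Also, the squared Hilbert-Schmidt norm of $W^{1/2}GW^{1/2}$ is at most $S\|W\|_1$. Therefore

$$\|W^{1/2}G_VW^{1/2}\|_{HS}\le C\|W\|_p.$$

Let $\beta_j\ge0$ be the eigenvalues of this operator. By the Birman-Schwinger principle, the dimension in question is at most

$$\#\{j:\beta_j>1\}\le\sum_j\beta_j^p\le\Big(\sum_j\beta_j^2\Big)^{p/2}\le C_p\|W\|_p^p. \qquad ∎$$

**Proof of (1.9) for $n=3$ and $\gamma>3/2$.** Fix $p$ with $3<p<\gamma+3/2$, and let $N(\tau)=\#\{j:E_j<-\tau\}$. We claim that

$$N(\tau)\le C\tau^{3/2-p}\int_{\mathbb{R}^3}(W-\tau/2)_+^p\,dx,\qquad\tau>0. \tag{6.2}$$

On a finite dimensional subspace of $C_c^\infty(\mathbb{R}^3)$, negative definiteness persists when $V$ and $W$ are replaced by $(1-1/j)\min\{V,j\}$ and $\min\{W,j\}$ with $j$ large. In proving (6.2) we may thus assume the hypotheses of Lemma 6.1.

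Take a smooth partition of unity $\sum_i\xi_i^2=1$, subordinate to balls of radius $\ell$ with bounded overlap, such that $\sum_i|\nabla\xi_i|^2\le b\ell^{-2}$. Here $b$ is an absolute constant. Choose $\ell$ so that $b\ell^{-2}=\tau/2$. The localization identity

$$I_V[u]=\sum_iI_V[\xi_iu]-\int u^2\sum_i|\nabla\xi_i|^2dx$$

then gives

$$I_V[u]-\int(W-\tau)u^2dx\ \ge\ \sum_i\Big(I_V[\xi_iu]-\int(W-\tau/2)_+(\xi_iu)^2dx\Big).$$

The map $u\mapsto(\xi_iu)_i$ is injective. Summing the bounds of Lemma 6.1 over the balls proves (6.2).

Finally,

$$\sum_j|E_j|^\gamma=\gamma\int_0^\infty\tau^{\gamma-1}N(\tau)\,d\tau\le C\int_{\mathbb{R}^3}W^p\int_0^{2W}\tau^{\gamma+1/2-p}d\tau\,dx=L\int_{\mathbb{R}^3}W^{\gamma+3/2}dx.$$

The inner integral converges because $p<\gamma+3/2$. ∎

# 7 Optimality

One family of weights proves all the remaining assertions. It is built from the Sobolev optimizers, as are the test functions of [BN]. Take $\Omega=B_1$ and

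$$h_\varepsilon(x)=(\varepsilon^2+|x|^2)^{-(n-2)/2},\qquad V_\varepsilon(x)=\frac{n(n-2)\varepsilon^2}{(\varepsilon^2+|x|^2)^2}.$$

Since $-\Delta h_\varepsilon=V_\varepsilon h_\varepsilon$, we have

$$I_{V_\varepsilon}[h_\varepsilon\xi]=\int h_\varepsilon^2|\nabla\xi|^2dx,\qquad \xi\in C_c^\infty(\mathbb{R}^n).$$

So $V_\varepsilon$ is a Hardy weight, and $I_{V_\varepsilon}$ is coercive on $H_0^1(B_1)$.

Let $\theta(1)=0$ and $\theta'\in C_c^\infty(0,1)$. Put $u_\varepsilon=h_\varepsilon\,\theta(|x|^{n-2})\in C_c^\infty(B_1)$. As $\varepsilon\downarrow0$, the functions $|u_\varepsilon|$ increase to $|u_\theta|$, while

$$I_{V_\varepsilon}[u_\varepsilon]\le\int_{B_1}|x|^{4-2n}\,|\nabla\theta(|x|^{n-2})|^2dx=\frac1{c_n}\int_0^1\theta'^2dt. \tag{7.1}$$

Let $\|\cdot\|$ be a Lebesgue norm, possibly weighted, or a weak norm. Suppose that $I_V[u]\ge C\|u\|^2$ for all Hardy weights and all $u\in C_c^\infty(B_1)$. By (7.1) and monotone convergence,

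$$\frac1{c_n}\int_0^1\theta'^2dt\ \ge\ C\|u_\theta\|^2. \tag{7.2}$$

By density and Fatou's lemma, (7.2) holds for every $\theta\in H^1(0,1)$ with $\theta(1)=0$.

**Optimality in Theorem A.** The sharpness of (1.4) follows at once from (7.2) and (4.4).

For (1.3) take $\theta=1-t$, so that $u_\theta=v_0$. We have

$$[v_0]_{n/(n-2)}\ge\lim_{r\to0}|B_r|^{-2/n}\int_{B_r}v_0\,dx=\frac n2\,\omega_n^{1-2/n}.$$

Hence (7.2) forces $C\le\frac{4(n-2)}n\omega_n^{4/n-1}$.

Since $v_0\notin L^{n/(n-2)}(B_1)$, the same choice excludes a remainder $\|u\|^2_{n/(n-2)}$. By Sobolev's inequality it also excludes $\|\nabla u\|^2_{n/(n-1)}$.

For (1.5), integration by parts against $x/|x|$ gives

$$\|\nabla u\|_1\ge(n-1)\int\frac{|u|}{|x|}\,dx.$$

Apply (7.2) to the norm on the right, with $\theta'=-t^{1/(n-2)}$. We compute

$$\frac1{c_n}\int_0^1\theta'^2dt=(n-2)^2\omega_n,\qquad (n-1)\int_{B_1}\frac{u_\theta}{|x|}\,dx=(n-1)(n-2)\omega_n.$$

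Thus the constant in (1.5) cannot exceed $(n-1)^{-2}\omega_n^{-1}$. Since $[\nabla u]_{n/(n-1)}\ge\omega_n^{-1/n}\|\nabla u\|_1$, the factor $n(n-1)$ in (1.6) cannot be lowered below $(n-1)^2$. ∎

**Optimality in Theorem B.** Let $f=f^*$ be bounded, and let $G_\varepsilon$ be the Green operator of $-\Delta-V_\varepsilon$ in $B_1$. By coercivity, $G_\varepsilon f$ is the solution considered in Theorem B, and

$$\int_{B_1}f\,G_\varepsilon f\,dx=\sup_{\varphi}\frac{\big(\int f\varphi\,dx\big)^2}{I_{V_\varepsilon}[\varphi]}.$$

By (4.1) this is at most $K(f)$. Testing with $u_\varepsilon$ and using (7.1), (4.4) and (4.5), we see that it tends to $K(f)=\int_{B_1}f\bar u\,dx$.

Apply this to $f$, to $\mathbf 1_{B_r}$ and to their sum. By polarization,

$$\int_{B_r}G_\varepsilon f\,dx\ \longrightarrow\ \int_{B_r}\bar u\,dx\qquad\text{as }\varepsilon\downarrow0.$$

So the bound (1.8) cannot be lowered. ∎

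**Necessity in Theorem C.** Fix $\theta$ as in (7.1), with $\theta(0)=1$. Then $I_{V_\varepsilon}[u_\varepsilon]\le M$, with $M$ independent of $\varepsilon$.

Let $n\ge4$. Then $\|u_\varepsilon\|_2\to\infty$. For $W=\delta\mathbf 1_{B_1}$ and small $\varepsilon$, it follows that $E_1\le-\delta/2$. Inequality (1.9) would give $(\delta/2)^\gamma\le L\omega_n\delta^{\gamma+n/2}$, which is false for small $\delta$.

Let $n=3$ and $\gamma\le3/2$. Put $p=\gamma+3/2$ and $q=2p/(p-1)\ge3$. Now $\|u_\varepsilon\|_2\le\|u_\theta\|_2<\infty$, while $\|u_\varepsilon\|_q\to\infty$. Choose

$$W_\varepsilon=(M+1)\,\|u_\varepsilon\|_q^{-q}\,|u_\varepsilon|^{q-2}.$$

Then $\int W_\varepsilon u_\varepsilon^2dx=M+1$, so $E_1\le-\|u_\theta\|_2^{-2}$. On the other hand,

$$\|W_\varepsilon\|_p=(M+1)\|u_\varepsilon\|_q^{-2}\to0.$$

This contradicts (1.9). ∎
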